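\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Power-free values: an elementary proof]{Density of power-free values of polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Lapkova and Xiao that a square-free polynomial $F\in\bZ[x_1,\dots,x_n]$ of degree $d\geq 2$ takes $k$-free values with the expected density when $k\geq (3d+1)/4$. This includes Browning's theorem for $n=1$. The global determinant method is replaced by the pigeonhole principle modulo a factorial, and no algebraic geometry is needed. Prime inputs are also treated.
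\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F\in\bZ[x_1,\dots,x_n]$ have degree $d\geq 2$ and be square-free, meaning that it has no repeated non-constant factor. An integer is $k$-free if it is divisible by the $k$-th power of no prime. Writing $|\Bx|=\max_i|x_i|$, we study
\[N_{F,k}(B)=\#\{\Bx\in\bZ^n : |\Bx|\leq B,\ F(\Bx)\text{ is $k$-free}\}.\]

For $n=1$, the expected asymptotic formula is due to Ricci \cite{Ric} when $k\geq d$. Hooley \cite{Hoo1}, after work of Erd\H{o}s \cite{Erd}, obtained it for $k=d-1$, Nair \cite{Nair} for $k\geq(\sqrt2-\frac12)d$, and Heath-Brown \cite{HB2} for $k\geq(3d+2)/4$. Browning \cite{Bro} reached $k\geq(3d+1)/4$ by means of Salberger's global determinant method \cite{Sal}, and Xiao \cite[\S9]{Xiao} gave a second proof by that method. A recent preprint of OpenAI \cite{OAI} treats $k=d-2$ for $4\leq d\leq 8$, using number fields and a determinant method with adaptively chosen primes. For $d\geq 9$ it appeals to Browning's theorem.

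Lapkova and Xiao \cite{LX} extended Browning's range to every $n$, and later \cite{LX2} handled $k=d-1$ for all $d\geq 3$ by a sieve argument. Our purpose is to give a simpler proof of the first of these results.

\begin{theorem}[Lapkova--Xiao]\label{MT1}
Let $F\in\bZ[x_1,\dots,x_n]$ be square-free of degree $d\geq2$, and let $k\geq(3d+1)/4$ be an integer. Suppose that for each prime $p$ some value of $F$ on $\bZ^n$ is not divisible by $p^k$. Then
\[N_{F,k}(B)\sim C_{F,k}B^n\]
as $B\to\infty$, with $C_{F,k}>0$.
\end{theorem}

If $\rho_F(m)$ denotes the number of zeros of $F$ in $(\bZ/m\bZ)^n$, the constant is
\[C_{F,k}=2^n\prod_p\left(1-\frac{\rho_F(p^k)}{p^{kn}}\right).\]
The factor $2^n$, which is left out in \cite{LX}, is the volume of $[-1,1]^n$.

The same estimates give the companion result of \cite{LX} for prime inputs. Let $\N_{F,k}(B)$ count the $n$-tuples of primes $2\leq p_i\leq B$ for which $F(p_1,\dots,p_n)$ is $k$-free, and let $\rho_F^*(m)$ count the zeros of $F$ in $((\bZ/m\bZ)^\times)^n$.

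\begin{theorem}\label{MT2}
Let $F$ and $k$ be as in Theorem \ref{MT1}, and suppose that $\rho_F^*(p^k)<\phi(p^k)^n$ for each prime $p$. Then
\[\N_{F,k}(B)\sim C'_{F,k}\frac{B^n}{(\log B)^n},\qquad\text{where}\quad
C'_{F,k}=\prod_p\left(1-\frac{\rho^*_F(p^k)}{\phi(p^k)^n}\right)>0.\]
\end{theorem}

The local condition here has to be imposed on units, and not on all residues as in \cite{LX}. For example, $x^2+3$ is square-free at $x=0$ but divisible by $4$ at every odd prime.

The difficulty in both theorems is to count solutions of $f(x)=yp^k$ with $p$ a large prime, uniformly in the one-variable polynomial $f$. In \cite{Bro} and \cite{LX} this is done by constructing auxiliary surfaces for a whole chain of moduli, comparing the irreducible components of their intersections with $f(x)=yz^k$, and bounding the integral points on the curves that survive. The passage to $n$ variables in \cite{LX} also uses Ekedahl's sieve.

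We use none of these results. With $K$ a little smaller than $B^{1/2}$, the pigeonhole principle modulo $K!$ gives a single plane curve of degree $O(K)$ through all the points $(x,p)$ with $p$ in a dyadic range. Modulo a single prime $\ell$, a little larger than $B^{1/2}$, the points that we need to count then occupy $O(K\ell)$ residue classes. A determinant of bounded order and a resultant show that each class holds $O(1)$ of them. The curve is never decomposed into components. Apart from textbook algebra, Theorem \ref{MT1} needs only Chebyshev's bound that $(L,2L]$ contains $\gg L/\log L$ primes. Theorem \ref{MT2} also needs the Siegel--Walfisz theorem.

Several of the ideas are borrowed. The sieve in Section \ref{sieve} is Hooley's simple sieve, and the reduction to one variable follows \cite{LX}. The surface $f(x)=yz^k$ and the choice of monomials on it are from Heath-Brown \cite{HB2}. Using all small primes at once to obtain one auxiliary polynomial is Salberger's idea \cite{Sal}, which Walsh \cite{Wal} combined with Siegel's lemma. Lemma \ref{functions} is a crude form of Kempner's count of polynomial functions \cite{Kem}; see \cite{HS} for several variables. Lemma \ref{curve} is in the spirit of Coppersmith's method, where binomial polynomials have also been used \cite{Cop,CHHS}. The determinant in Lemma \ref{class}, and the choice of a prime of non-singular reduction, come from Heath-Brown's $p$-adic version \cite{HB1} of the method of Bombieri and Pila \cite{BP}. What appears to be new is the construction modulo $K!$ in this problem, and the direct count of residue classes that replaces the geometry.

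\section{Preliminaries: the simple sieve}\label{sieve}

Throughout, $p$ and $\ell$ denote primes, $k\geq(3d+1)/4$, so that $k\geq2$, and
\[\delta=\frac1{30d}.\]
In this section implied constants may depend on $F$ and $k$.

\subsection{Sieving over integer inputs}

Let $M(B,\xi)$ be the number of $\Bx\in\bZ^n$ with $|\Bx|\leq B$ such that $p^k\mid F(\Bx)$ for some $p>\xi$. Both theorems will follow from the bounds
\begin{equation}\label{tail}
\frac{\rho_F(p^k)}{p^{kn}}\ll\frac1{p^2},\qquad M(B,\xi)\ll\frac{B^n}{\xi}+B^{n-\delta}\quad(B,\xi\geq1).
\end{equation}

A substitution $x_i\mapsto x_i+a_ix_1$ $(2\leq i\leq n)$ with $a_i\in\bZ$ permutes $\bZ^n$, preserves $\rho_F$, and changes $|\Bx|$ by a bounded factor. Choose the $a_i$ so that the degree $d$ part of $F$ does not vanish at $(1,a_2,\dots,a_n)$. In proving \eqref{tail} we may thus assume that
\begin{equation}\label{normal}
\text{the coefficient of $x_1^d$ in $F$ is non-zero.}
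\end{equation}
Write $\Bx=(x,\Bm)$ with $\Bm\in\bZ^{n-1}$, and let $\Delta(\Bm)$ be the discriminant of $F(x,\Bm)$ in $x$. By Gauss's lemma $F$ is square-free over $\bQ(x_2,\dots,x_n)$, so $\Delta$ is a non-zero polynomial. For $n=1$ it is a non-zero constant.

\begin{lemma}\label{medium}
Assume \eqref{normal}. For $p\leq B$, the number of $\Bx\in\bZ^n$ with $|\Bx|\leq B$ and $p^2\mid F(\Bx)$ is $O(B^np^{-2}+B^{n-1})$.
\end{lemma}

\begin{proof}
The claim is trivial for the finitely many $p$ that divide the coefficient of $x_1^d$ or all the coefficients of $\Delta$. For any other $p$, each $F(x,\Bm)$ has at most $d$ roots modulo $p$, and $\Delta$ vanishes on a proportion $O(1/p)$ of $(\bZ/p\bZ)^{n-1}$. So there are $O(B^{n-1}/p)$ vectors $\Bm$ with $p\mid\Delta(\Bm)$, and each allows $O(B/p)$ values of $x$. For the remaining $\Bm$ the roots are simple and lift uniquely modulo $p^2$, so each allows $O(B/p^2+1)$ values of $x$.
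\end{proof}

Dividing by $B^n$ and letting $B\to\infty$ gives the first bound in \eqref{tail}. For the second, write $M(B,\xi)\leq N_2(B)+N_3(B)$, where $N_2(B)$ counts the $\Bx$ for which we can take $\xi<p\leq B^{1-\delta}$, and
\[N_3(B)=M(B,B^{1-\delta}).\]
Summing Lemma \ref{medium} over $p$ gives $N_2(B)\ll B^n/\xi+B^{n-\delta}$. Hence \eqref{tail} reduces to the estimate
\begin{equation}\label{N3}
N_3(B)\ll B^{n-\delta}
\end{equation}
for $F$ satisfying \eqref{normal}. This is proved in Section \ref{large}.

\begin{proof}[Proof of Theorem \ref{MT1}, given \eqref{tail}]
Fix $\xi$, and let $N_1(B)$ count the $\Bx$ with $|\Bx|\leq B$ and $p^k\nmid F(\Bx)$ for all $p\leq\xi$. Then
\[N_1(B)-M(B,\xi)\leq N_{F,k}(B)\leq N_1(B).\]
By the Chinese remainder theorem,
\[\lim_{B\to\infty}\frac{N_1(B)}{B^n}=2^n\prod_{p\leq\xi}\left(1-\frac{\rho_F(p^k)}{p^{kn}}\right).\]
Apply \eqref{tail}, letting first $B\to\infty$ and then $\xi\to\infty$. The infinite product is positive, because its factors are positive and it converges absolutely by \eqref{tail}.
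\end{proof}

\subsection{Sieving over prime inputs}

We use the Siegel--Walfisz theorem \cite[Ch.~22]{Dav} in the following form. For fixed $A$, each reduced class modulo $q\leq(\log B)^A$ contains $(1+o(1))B/(\phi(q)\log B)$ primes up to $B$, uniformly in $q$ and the class.

\begin{proof}[Proof of Theorem \ref{MT2}, given \eqref{tail}]
Fix $\xi$, and put $X=B/\log B$ and $\xi'=(\log B)^{n+1}$. The number of prime tuples with $p^k\nmid F(p_1,\dots,p_n)$ for all $p\leq\xi$ is asymptotic to
\[X^n\prod_{p\leq\xi}\left(1-\frac{\rho_F^*(p^k)}{\phi(p^k)^n}\right).\]
For $\xi<p\leq\xi'$, every class modulo $p^k$ contains $O(X/p^k)$ primes up to $B$, since a non-reduced class contains at most one. These $p$ therefore remove
\[\ll\sum_{p>\xi}\rho_F(p^k)(X/p^k)^n\ll X^n/\xi\]
tuples. The primes $p>\xi'$ remove at most $M(B,\xi')=o(X^n)$. Let $B\to\infty$ and then $\xi\to\infty$. The infinite product is positive as before, since $\rho_F^*(p^k)/\phi(p^k)^n\ll p^{-2}$.
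\end{proof}

\section{A global auxiliary polynomial by the pigeonhole principle}\label{large}

We shall deduce \eqref{N3} from the following uniform bound in one variable.

\begin{theorem}\label{one}
Let $B,C\geq1$. Let $f=\sum_i f_ix^i\in\bZ[x]$ have degree $d\geq 2$ and no repeated root, with $|f_i|\leq CB^{d-i}$ for all $i$. Then there are $O_{d,k,C}(B^{1-\delta})$ pairs $(x,p)$, with $x$ an integer and $p$ a prime, such that
\[|x|\leq B,\qquad p>B^{1-\delta},\qquad f(x)\neq0,\qquad p^k\mid f(x).\]
\end{theorem}

Until this is proved, implied constants depend only on $d,k,C$, and we may assume that $B$ is large in terms of these. Since $0<|f(x)|\ll B^d$, we have $p\ll B^{4/3}$, and
\begin{equation}\label{fibre}
\text{each $x$ occurs in $O(1)$ pairs.}
\end{equation}
Fix $Z=B^\eta$ with $1-\delta\leq\eta\leq2$, and let $S$ be the set of pairs with $Z/2<p\leq Z$. By dyadic summation it suffices to show that
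\begin{equation}\label{goal}
\#S\ll B^{1-2\delta}.
\end{equation}
Put
\[K=\lceil B^{1/2-3\delta}\rceil,\qquad L=B^{1/2+\delta},\qquad Y=B^{(d/4-1/8)/\eta}.\]
Then $K<L$ and $2L<p$ for all $(x,p)\in S$. Since $d(1/2-3\delta)^2\geq d/4-1/10$, we have
\begin{equation}\label{margin}
\frac{d(\log K)^2}{\log Y\log Z}\geq\lambda:=\frac{d/4-1/10}{d/4-1/8}>1.
\end{equation}
The lower bound on $k$ gives
\begin{equation}\label{ybound}
|f(x)|/p^k\leq Y\qquad\text{for }(x,p)\in S.
\end{equation}
Indeed, with $\kappa=(3d+1)/4$ the left side is $O(B^{d-\kappa\eta})$. The function $\eta(d-\kappa\eta)$ decreases for $\eta\geq2/3$, so
\[\eta(d-\kappa\eta)\leq d-\kappa+\kappa\delta\leq\frac{d-1}4+\frac1{30}<\frac d4-\frac18,\]
and \eqref{ybound} follows for large $B$.

\subsection{One curve through all the points}

We write $t^+=\max(t,0)$.

\begin{lemma}\label{functions}
The polynomials in $\bZ[x,z]$ induce at most $\exp\left(\frac16K^3\log K+O(K^3)\right)$ different functions $\bZ^2\to\bZ/K!\,\bZ$.
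\end{lemma}

\begin{proof}
The polynomials $i!\,j!\binom xi\binom zj$ with $i,j\geq0$ form a $\bZ$-basis of $\bZ[x,z]$, and the $(i,j)$-th one has all its values divisible by $i!\,j!$. So its coefficient matters only modulo $m_{ij}=K!/\gcd(K!,i!\,j!)$. If $i\geq K$ or $j\geq K$, then $m_{ij}=1$. Otherwise put $j'=\min(j,K-i)$. Then $i!\,j'!$ divides both $K!$ and $i!\,j!$, so
\[m_{ij}\leq\binom Ki\frac{(K-i)!}{j'!}\leq 2^KK^{(K-i-j)^+}.\]
As $\sum_{i,j\geq0}(K-i-j)^+=\binom{K+2}3$, the product of all the $m_{ij}$ is at most $2^{K^3}K^{\binom{K+2}{3}}$.
\end{proof}

\begin{lemma}\label{curve}
There is a non-zero $H\in\bZ[x,z]$, of degree $O(K)$ and with coefficients bounded by $B^{O(K)}$, which vanishes on $S$.
\end{lemma}

\begin{proof}
Put $T=(K/e^2)^K$ and
\[\E=\{(a,b,c)\in\bZ_{\geq0}^3 : a<d,\ Y^bZ^c\leq T\}.\]
Since $\log Y,\log Z\gg\log B$, we have $b,c\ll K$ on $\E$. Let $J$ be the largest $b$ that occurs. For $\Bu\in\bZ^{\E}$ define
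\[G_\Bu(x,y,z)=\sum_{\E}u_{abc}\,x^ay^bz^c,\qquad
H_\Bu(x,z)=z^{kJ}G_\Bu\bigl(x,f(x)z^{-k},z\bigr).\]
Thus $H_\Bu\in\bZ[x,z]$ is a combination of the polynomials $x^af(x)^bz^{c+k(J-b)}$. Their leading monomials $x^{a+db}z^{c+k(J-b)}$ are distinct because $0\leq a<d$. Hence $H_\Bu\neq0$ whenever $\Bu\neq\mathbf 0$.

Let $U$ be the number of $\Bu$ with $0\leq u_{abc}\leq TY^{-b}Z^{-c}$ throughout $\E$. Bounding a sum of decreasing terms below by the corresponding integral, and using \eqref{margin}, we get
\begin{align*}
\log U&\geq d\sum_{b,c\geq0}(\log T-b\log Y-c\log Z)^+\\
&\geq\frac{d(\log T)^3}{6\log Y\log Z}\geq\frac{\lambda}6K^3\log K-O(K^3).
\end{align*}
Since $\lambda>1$, Lemma \ref{functions} shows that two of these $H_\Bu$ induce the same function modulo $K!$. Subtracting gives $\Bu\neq\mathbf 0$, with $|u_{abc}|\leq TY^{-b}Z^{-c}$, such that $K!$ divides every value of $H=H_\Bu$ on $\bZ^2$. The bounds on the degree and coefficients of $H$ follow from $J,b,c\ll K$ and $T\leq B^K$.

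Let $(x,p)\in S$ and $y=f(x)/p^k\in\bZ$. Then $K!$ divides $H(x,p)=p^{kJ}G_\Bu(x,y,p)$. As $p$ is a prime exceeding $K$, it follows that $K!$ divides $G_\Bu(x,y,p)$. But \eqref{ybound} and $\#\E\ll K^2$ give
\[|G_\Bu(x,y,p)|\leq\#\E\cdot B^dT<e^KT=(K/e)^K\leq K!.\]
So $G_\Bu(x,y,p)=0$, and therefore $H(x,p)=0$.
\end{proof}

\subsection{Counting points by residue classes}

The next lemma places no restriction on the degree or the coefficients of $\Phi$.

\begin{lemma}\label{class}
Let $\ell\in(L,2L]$ be prime and let $\Phi\in\bZ[x,z]$. Let $S'\subseteq S$ lie in a single class of $(\bZ/\ell\bZ)^2$, and suppose that $\Phi(P)=0$ and $\ell\nmid\partial_z\Phi(P)$ for all $P\in S'$. Then $\#S'=O(1)$.
\end{lemma}

\begin{proof}
Put $s=1/\delta=30d$ and $r=\binom{2s}2=s(2s-1)$. Fix $(x_0,p_0)\in S'$ and an integer $w$ with $w\,\partial_z\Phi(x_0,p_0)\equiv1\pmod\ell$. As in Hensel's lemma, define $\psi_i\in\bZ[x]$ by
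\[\psi_1=p_0,\qquad\psi_{i+1}(x)=\psi_i(x)-w\,\Phi(x,\psi_i(x)).\]
If $(x,p)\in S'$ and $\psi_i(x)=p+t$ with $\ell^i\mid t$, then Taylor's formula gives
\[\psi_{i+1}(x)\equiv p+t\bigl(1-w\,\partial_z\Phi(x,p)\bigr)\equiv p\pmod{\ell^{i+1}}.\]
By induction, $p\equiv\psi_r(x)\pmod{\ell^r}$ on $S'$.

Consider the matrix with one row
\[(1,x,\dots,x^{s-1},p,px,\dots,px^{s-1})\]
for each $(x,p)\in S'$. Modulo $\ell^r$, any minor of order $2s$ is congruent to a determinant $\det(g_j(x_i))$ with $g_j\in\bZ[x]$. The latter is an alternating integer polynomial in the $x_i$, so it is a multiple of $\prod_{i<j}(x_i-x_j)$, and hence of $\ell^r$. On the other hand, the minor has absolute value at most
\[(2s)!\,B^{s(s-1)}Z^s\leq(2s)!\,B^{s(s+1)}<B^{s(s+3/2-\delta)}=L^r<\ell^r.\]
So it vanishes, and the matrix has rank less than $2s$.

Call an element of $\bZ[x]$ \emph{small} if it has degree $O(1)$ and coefficients bounded by $B^{O(1)}$. A divisor of a non-zero small polynomial is small, because its leading coefficient and its complex roots are bounded by $B^{O(1)}$. By Cramer's rule there are small $A_0,A_1$, not both zero, with
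\begin{equation}\label{linear}
A_0(x)+pA_1(x)=0\qquad\text{for }(x,p)\in S'.
\end{equation}
By \eqref{fibre}, $\gcd(A_0,A_1)$ vanishes at $O(1)$ points of $S'$. Discarding these and dividing out, we may assume that $A_0$ and $A_1$ are coprime.

Put $h=f/\gcd(f,A_0)$, the gcd being taken in $\bZ[x]$, so that $f$ divides $hA_0$ in $\bZ[x]$. Since $f$ has no repeated root, $h$ has no root in common with $A_0$. So the small polynomials $A_0$ and $hA_1$ have no common root, and the ideal they generate in $\bZ[x]$ contains an integer $R$ with $0<|R|\leq B^{O(1)}$. (If one of them is a non-zero constant, take that constant. Otherwise take their resultant.)

Now let $(x,p)\in S'$. By \eqref{linear}, $p$ divides $A_0(x)$. Also $p^2$ divides $f(x)$, and hence divides $h(x)A_0(x)=-p\,h(x)A_1(x)$. So $p$ divides $h(x)A_1(x)$ too. Therefore $p\mid R$, which leaves $O(1)$ possibilities for $p$. Given $p$, the integer $x$ lies in one class modulo $\ell$, and in at most $d$ classes modulo $p$, because $p\mid f(x)$ and $p>|f_d|$. As $p\neq\ell$ and $p\ell>2B$, there are at most $d$ such $x$.
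\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take $H$ from Lemma \ref{curve}. There are $O(K)$ integers $x$ for which $H(x,z)$ vanishes identically in $z$. By \eqref{fibre} they account for $O(K)$ points of $S$, which we discard. For each remaining point $P$, let $j(P)\geq1$ be the least $j$ with $\partial_z^jH(P)\neq0$, and let $D(P)$ be this non-zero integer.

We have $|D(P)|\leq B^{O(K)}$, so $D(P)$ has $O(K)$ prime factors in $(L,2L]$. This interval contains $\gg L/\log L$ primes, and $K=o(L/\log L)$. By averaging, some prime $\ell\in(L,2L]$ divides $D(P)$ for at most half of the points. Let $S^*$ be the set of points with $\ell\nmid D(P)$.

If $(x,p)\in S^*$, then $H(x,z)$ is a non-zero polynomial in $z$ modulo $\ell$. It depends only on $x$ modulo $\ell$, has degree $O(K)$, and has $p$ as a root. Hence $S^*$ meets $O(K\ell)$ classes of $(\bZ/\ell\bZ)^2$.

For $P\in S^*$, the number $j(P)$ is also the least $j$ with $\ell\nmid\partial_z^jH(P)$. It therefore takes a single value $j$ on the points of $S^*$ in any one class. Lemma \ref{class}, with $\Phi=\partial_z^{j-1}H$, shows that there are $O(1)$ such points. Altogether
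\[\#S\ll K+\#S^*\ll KL\ll B^{1-2\delta},\]
which is \eqref{goal}.
\end{proof}

\subsection{Estimate of $N_3(B)$}

Let $F$ satisfy \eqref{normal}. Since $\Delta$ is a non-zero polynomial, there are $O_F(B^{n-1})$ points $\Bx=(x,\Bm)$ with $|\Bx|\leq B$ and $\Delta(\Bm)=0$. For each of the $O(B^{n-1})$ other vectors $\Bm$, the polynomial $f(x)=F(x,\Bm)$ satisfies the hypotheses of Theorem \ref{one}, with $C$ depending only on $F$. Allowing for the at most $d$ roots of $f$, such an $\Bm$ contributes $O_{F,k}(B^{1-\delta})$ to $N_3(B)$. This proves \eqref{N3}, and with it \eqref{tail} and Theorems \ref{MT1} and \ref{MT2}.\qed

\end{document}
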